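\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\lin}[1]{\langle #1 \rangle}
\newcommand{\Z}{\bb{Z}}
\newcommand{\Q}{\bb{Q}}
\newcommand{\del}{\partial}
\newcommand{\w}{\omega}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\rH}{\widetilde{\mathrm{H}}}

\title{The Symplectic Sharbly Resolution via Degenerate Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
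\maketitle

\begin{abstract}
Pal constructed an explicit resolution of the symplectic Steinberg module out of tensor products of Lee--Szczarba's Sharbly groups. We give a short proof of this theorem, with integer coefficients and over any field, including the formula for the differential and the projectivity statement. An inclusion--exclusion argument shows that Pal's complex computes the homology of the poset of degenerate subspaces of a symplectic vector space. Summing radicals along a flag gives a homotopy equivalence from this poset to the symplectic Tits building.
\end{abstract}

\tableofcontents

\section{Introduction}

Resolutions of Steinberg modules give access to the high-degree cohomology of arithmetic groups. For special linear groups, an explicit resolution goes back to Lee--Szczarba \cite{LS}. Its symplectic counterpart was found recently by Pal \cite{Pal}, by a much longer argument. In this paper we reprove Pal's theorem using the tools that suffice in the linear case: the Solomon--Tits theorem and Quillen's fiber lemma.

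\paragraph{Steinberg modules and duality.}
Fix a field $K$. The Tits building $\bb{T}(E)$ of an $r$-dimensional $K$-vector space $E$ is the order complex of its proper nonzero subspaces. If $(V,\w)$ is symplectic of genus $n$, that is, of dimension $2n$, then its symplectic Tits building $\bb{T}^\w(V)$ is the order complex of its nonzero isotropic subspaces. The associated Steinberg modules are
\[
\St(E)=\rH_{r-2}(\bb{T}(E);\Z),\qquad \St^\w(V)=\rH_{n-1}(\bb{T}^\w(V);\Z).
\]
Suppose $R$ is the ring of integers of a number field $K$, and $\Gamma\subset\Sp_{2n}(R)$ has finite index and virtual cohomological dimension $N$. Borel--Serre duality \cite{BS} identifies $\tH^{N-i}(\Gamma;\Q)$ with $\tH_i(\Gamma;\St^\w(K^{2n})\otimes\Q)$, which can be computed from a projective resolution of the coefficients.

\paragraph{The Sharbly resolutions.}
Lee--Szczarba resolve $\St(E)$ by groups $\Sh_k(E)$, generated by alternating symbols in $r+k$ lines that span $E$. These groups are the building blocks in the symplectic case.

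\begin{theorem}[Pal, {\cite[Theorem 1.3]{Pal}}]\label{thm:intro}
Suppose $K$ is the fraction field of a PID $R$, and $V=K^{2n}$. The $\Z[\Sp_{2n}(R)]$-module $\St^\w(V)$ is resolved by the modules
\[
\Sh^\w_d(V)=\bigoplus \Sh_{k_1}(W_1)\otimes\dots\otimes\Sh_{k_m}(W_m),\qquad d\geq0.
\]
There is one summand for each ordered orthogonal decomposition $V=W_1\oplus\dots\oplus W_m$ into nonzero symplectic subspaces and each choice of $k_j\geq 0$ with $k_1+\dots+k_m+n-m=d$. When $R^\times$ is finite, every $\Sh^\w_d(V)\otimes\Q$ is projective over $\Q[\Sp_{2n}(R)]$.
\end{theorem}

We prove the full version, Theorem \ref{thm:main}, which also specifies the maps. Pal applied the resolution to the top cohomology of certain congruence subgroups \cite[Theorem 1.5]{Pal}. Miller--Pal--Patzt \cite{MPP} use the resulting presentation of $\St^\w(V)$ to construct a comodule algebra structure on symplectic Steinberg homology.

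The proof in \cite{Pal} first obtains a finite resolution of $\St^\w(V)$ from a genus filtration, whose layers are analyzed by a second filtration and a Morse lemma. It then resolves each term by induction on the genus and assembles the results by iterated mapping cones. Identifying the differential takes a chain-level computation in a spectral sequence and a case-by-case check of signs. None of these steps is needed here, and the finite resolution becomes a corollary (Section \ref{sec:finite}).

\paragraph{Proof outline.}
Our main observation is that Pal's complex is a model for the following space. Call a subspace $X\subset V$ \emph{degenerate} if its radical $\rad(X)=X\cap X^\perp$ is nonzero, and let $\bb{D}(V)$ be the order complex of degenerate subspaces. In other words, $\bb{D}(V)$ is what remains of the \emph{linear} building $\bb{T}(V)$ after its symplectic vertices are deleted.

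\begin{prop}\label{prop:degenerate}
For any symplectic vector space $V$ of genus $n\geq1$, there is an $\Sp(V)$-equivariant map $\bb{D}(V)\to\bb{T}^\w(V)$ that is a homotopy equivalence.
\end{prop}

This is proved in Section \ref{sec:degenerate} by one application of the fiber lemma. In Section \ref{sec:resolution} we observe that Sharblies and flags can both be cut in two along a subspace. Cutting along symplectic subspaces defines two cobar complexes: $\Omega S(V)$, made of Sharblies, and $\Omega F(V)$, made of flags. The first is Pal's complex. Exactness then follows from the isomorphisms
\begin{equation}\label{eq:chain}
\tH_d(\Omega S(V))\cong\tH_d(\Omega F(V))\cong\rH_{d+n-1}(\bb{D}(V))\cong\rH_{d+n-1}(\bb{T}^\w(V)).
\end{equation}
The first is Lee--Szczarba's theorem, applied to each tensor factor. The second holds because flags containing a symplectic subspace cancel by inclusion--exclusion. The third is Proposition \ref{prop:degenerate}.

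\paragraph{Related work.}
The resolution and the formula for its differential are due to Pal; we use no result of \cite{Pal} in the proof. The operation of cutting a Sharbly is the coproduct of Ash--Miller--Patzt \cite[Section 2]{AMP}, and Pal--Payne \cite[Section 3.2]{PP} relate it to cutting flags. Those papers use coefficients of characteristic zero, and we prove what we need over $\Z$ in Lemma \ref{lem:cut}. The cobar construction is due to Adams \cite{Adams}. Its appearance here is suggested by a Koszul duality theorem of Miller--Scalamandre--Sroka, announced in \cite[Section 1]{Pal}, which we do not use. Lemma \ref{lem:marked} is a chain-level form of the classical formula for the M\"obius function of a subposet (see \cite[Section 3.16]{Stanley}), and the projectivity argument is that of Church--Putman \cite[Lemma 3.2]{CP}. We do not know an earlier reference for Proposition \ref{prop:degenerate} or for its connection with the resolution.

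\section{A model for the symplectic Tits building}

We begin with definitions, the classical results we need, and the detailed form of Theorem \ref{thm:intro}. We then prove Proposition \ref{prop:degenerate}.

\subsection{Background}

Throughout, $K$ is any field, $E$ is a $K$-vector space of finite dimension $r\geq1$, and $(V,\w)$ is a symplectic $K$-vector space of genus $n\geq1$. A subspace $X\subset V$ is \emph{symplectic} if $\rad(X)=0$ and \emph{isotropic} if $\rad(X)=X$. We write $X<Y$ for strict inclusion. Unadorned tensor products are over $\Z$, and those of graded algebras and chain complexes follow the Koszul sign rule. Topological terms applied to a poset refer to its order complex.

\begin{lemma}[Quillen, {\cite[1.3 and Proposition 1.6]{Quillen}}]\label{lem:quillen}
Let $f,g\colon P\to Q$ be order-preserving maps of posets.
\begin{enumerate}
\item If $f(p)\leq g(p)$ for all $p$, then $f$ and $g$ are homotopic.
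\item If $f_{\leq q}=\{p : f(p)\leq q\}$ is contractible for all $q\in Q$, then $f$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{theorem}[Solomon--Tits, \cite{Solomon,Brown}]\label{thm:ST}
The reduced homology of $\bb{T}(E)$ vanishes outside degree $r-2$, and that of $\bb{T}^\w(V)$ vanishes outside degree $n-1$.
\end{theorem}

\begin{definition}[Sharblies and flags]
The following complexes are graded by a number that we call the \emph{length}.
\begin{itemize}
\item Let $\Lambda(E)$ be the exterior algebra over $\Z$ on the set of lines of $E$, each of length $1$. Its differential $\del$ is the derivation taking every line to $1$. Writing monomials as brackets, we have
\[
\del[\ell_0,\dots,\ell_k]=\sum_i(-1)^i[\ell_0,\dots,\widehat{\ell_i},\dots,\ell_k].
\]
Let $S(E)$ be the quotient of $\Lambda(E)$ by the subcomplex generated by brackets whose lines do not span $E$. Brackets in $S(E)$ are called \emph{Sharblies}, and $\Sh_k(E)$ is the part of $S(E)$ of length $r+k$. A bracket with a repeated line is zero. We also read a bracket as zero if one of its entries is the zero subspace.

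\item Let $F(E)$ be the free abelian group on flags $0=X_0<X_1<\dots<X_L=E$. Such a flag has length $L$, and its \emph{members} are $X_1,\dots,X_{L-1}$. The differential $\del$ is the sum over all ways to delete a member $X_i$, with sign $(-1)^{i-1}$. Thus $F(E)$ is the augmented chain complex of $\bb{T}(E)$ shifted up by $2$, and $\St(E)$ is its group of cycles of length $r$.
\end{itemize}
\end{definition}

\begin{definition}[Apartments]
The \emph{apartment map} $\alpha\colon S(E)\to F(E)$ is zero in lengths other than $r$, and
\[
\alpha[\ell_1,\dots,\ell_r]=\sum_{\pi\in\Sigma_r}(-1)^{\sgn(\pi)}\bigl(0<\ell_{\pi(1)}<\ell_{\pi(1)}+\ell_{\pi(2)}<\dots<E\bigr).
\]
Here and below, $\sgn(\pi)\in\{0,1\}$ is the parity of $\pi$.

Suppose $V$ is the orthogonal sum of symplectic planes $\ell_i\oplus\ell_i'$, for $1\leq i\leq n$. The join $\{\ell_1,\ell_1'\}*\dots*\{\ell_n,\ell_n'\}$ is an $(n-1)$-sphere, oriented by the cycle $(\ell_1-\ell_1')*\dots*(\ell_n-\ell_n')$. Sending each face to its span embeds the barycentric subdivision of this sphere in $\bb{T}^\w(V)$. The resulting element of $\St^\w(V)$ is the \emph{symplectic apartment class} of these lines.
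\end{definition}

\begin{theorem}[Lee--Szczarba, {\cite[Theorem 3.1]{LS}}]\label{thm:LS}
The map $\alpha\colon S(E)\to F(E)$ is a quasi-isomorphism of chain complexes. Equivalently, it makes $\Sh_\bullet(E)$ a resolution of $\St(E)$.
\end{theorem}

\begin{proof}
The original statement uses tuples of vectors, so we recall the standard argument for lines. Multiplication by any line contracts $\Lambda(E)$. Hence $\tH_L(S(E))\cong\rH_{L-2}(\mathcal{L})$, where $\mathcal{L}$ is the simplicial complex of finite non-spanning sets of lines. Taking spans maps the face poset of $\mathcal{L}$ to the poset of proper nonzero subspaces. The fiber over $X$ is the face poset of the full simplex on the lines of $X$, so Lemma \ref{lem:quillen} gives $\mathcal{L}\simeq\bb{T}(E)$. This equivalence takes the subdivided boundary of $[\ell_1,\dots,\ell_r]$ to $\alpha[\ell_1,\dots,\ell_r]$, up to a sign depending only on $r$. Now apply Theorem \ref{thm:ST}.
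\end{proof}

Here is the full statement that we will prove.

\begin{theorem}[Pal, {\cite[Theorem 2.9]{Pal}}]\label{thm:main}
Define $\Sh^\w_d(V)$ by the direct sum in Theorem \ref{thm:intro}. There is an exact sequence of $\Z[\Sp(V)]$-modules
\[
\dots\to\Sh^\w_1(V)\to\Sh^\w_0(V)\to\St^\w(V)\to0
\]
with the following properties.
\begin{enumerate}
\item Let $x_j=[\ell^j_0,\dots,\ell^j_{d_j}]$ be a Sharbly of $W_j$ for $1\leq j\leq m$. The differential of $x_1\otimes\dots\otimes x_m$ is the sum of all terms obtained by changing one factor $x_j$ in one of two ways.
\begin{itemize}
\item \emph{Omit-terms.} Remove a line $\ell^j_i$ such that the others still span $W_j$. The sign is $(-1)^{i+\sum_{t<j}(d_t-1)}$.
\item \emph{Split-terms.} Select $p+1$ lines of $x_j$ such that the unselected lines span a symplectic subspace $0<X<W_j$. Replace $x_j$ by $x_j'\otimes x_j''$, where $x_j'$ lists the unselected lines and $x_j''$ lists the orthogonal projections of the selected lines to $X^\perp\cap W_j$, both in their original order. The sign is $(-1)^\nu$, where
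\[
\nu=\sum_{t<j}(d_t-1)+pd_j+\sgn(\sigma)+\sum_{t>j}d_t
\]
and $\sigma$ is the shuffle moving the selected lines to the front of $x_j$.
\end{itemize}
\item The augmentation takes $[\ell_1,\ell_1']\otimes\dots\otimes[\ell_n,\ell_n']$ to the symplectic apartment class of these lines.
\item If $V=K^{2n}$ and $K$ is the fraction field of a PID $R$ with $R^\times$ finite, then each $\Sh^\w_d(V)\otimes\Q$ is a projective $\Q[\Sp_{2n}(R)]$-module.
\end{enumerate}
\end{theorem}

Restricting the action to $\Sp_{2n}(R)\subset\Sp(V)$ gives Theorem \ref{thm:intro}.

\subsection{The Complex of Degenerate Subspaces}\label{sec:degenerate}

The radical of a subspace is not an order-preserving function of that subspace. We get around this by passing to the barycentric subdivision.

\begin{proof}[Proof of Proposition \ref{prop:degenerate}]
For a simplex $X_0<\dots<X_k$ of $\bb{D}(V)$, put
\[
\rho(X_0<\dots<X_k)=\rad(X_0)+\dots+\rad(X_k).
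\]
This subspace is nonzero. It is isotropic, since for $i\leq j$ the subspace $\rad(X_i)$ lies in $X_j$ and so is perpendicular to $\rad(X_j)$. Thus $\rho$ is an equivariant order-preserving map from the face poset of $\bb{D}(V)$ to the poset of nonzero isotropic subspaces.

For $J$ nonzero and isotropic, the fiber $\rho_{\leq J}$ is the barycentric subdivision of the poset
\[
P_J=\{X\subset V : 0\neq\rad(X)\subset J\}.
\]
Every nonzero subspace of $J$ is its own radical, and so belongs to $P_J$. This applies to $J$ itself, and to $X\cap J$ for $X\in P_J$, because $X\cap J$ contains $\rad(X)$. By Lemma \ref{lem:quillen}(1), the inclusions
\[
X\supset X\cap J\subset J
\]
give a homotopy from the identity of $P_J$ to a constant map. Lemma \ref{lem:quillen}(2) now shows that $\rho$ is a homotopy equivalence.
\end{proof}

\section{The Symplectic Sharbly Resolution}\label{sec:resolution}

This section constructs the complexes in \eqref{eq:chain}, establishes the first two isomorphisms there, and deduces Theorem \ref{thm:main}. The letter $C$ stands for either $S$ or $F$.

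\subsection{Cutting Sharblies and Flags}

\begin{definition}
For $0<U<E$, define a length-preserving map
\[
\Delta_U\colon C(E)\to C(U)\otimes C(E/U)
\]
as follows.
\begin{itemize}
\item A flag with a member $X_a=U$ goes to $(X_0<\dots<X_a)\otimes(X_a/U<\dots<X_L/U)$. All other flags go to zero.
\item For Sharblies, start with the homomorphism of graded algebras $\Lambda(E)\to\Lambda(U)\otimes\Lambda(E/U)$ given on lines by
\[
\ell\mapsto\begin{cases}\ell\otimes1&\text{if }\ell\subset U,\\ 1\otimes(\ell+U)/U&\text{otherwise.}\end{cases}
\]
It takes a bracket $x$ to a single term $\pm x'\otimes x''$. If $x'$ spans $U$ and $x''$ spans $E/U$, then $x$ spans $E$. So the map descends to $S(E)\to S(U)\otimes S(E/U)$.
\end{itemize}
\end{definition}

A flag has a nonzero cut only along one of its members, and a Sharbly only along a subspace spanned by some of its lines. The sums over $U$ below are therefore finite on each element.

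\begin{lemma}[Compare \cite{AMP,PP}]\label{lem:cut}
The maps $\Delta_U$ have the following properties.
\begin{enumerate}
\item They commute with $\del$.
\item $(\Delta_U\otimes1)\Delta_{U'}=(1\otimes\Delta_{U'/U})\Delta_U$ whenever $0<U<U'<E$.
\item $\Delta_U\alpha=(\alpha\otimes\alpha)\Delta_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Sharblies we may check (1) and (2) on the generators $\ell$ of $\Lambda(E)$, since the cuts are algebra maps and the differentials are derivations. In (1), both composites take $\ell$ to $1$. In (2), both place the image of $\ell$ in the first, second or third factor, according to whether $U$, $U'$ or $E$ is the smallest of the three that contains $\ell$.

For flags, both sides of (2) cut at $U$ and at $U'$. Both composites in (1) vanish unless $U$ is a member $X_a$. In that case $\Delta_U$ kills the term deleting $X_a$, and the other terms agree: for $i>a$, the sign of deleting $X_i$ after cutting is $(-1)^a(-1)^{i-a-1}=(-1)^{i-1}$.

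For (3), let $x$ be a Sharbly. If its length exceeds $r$, then one of $x',x''$ has length exceeding the dimension of its space, and both sides vanish. If $x=[\ell_1,\dots,\ell_r]$, both sides vanish unless $U$ is spanned by some of the $\ell_i$. After reordering we may assume $U=\ell_1+\dots+\ell_a$. The flags of $\alpha(x)$ that contain $U$ are then those indexed by $\Sigma_a\times\Sigma_{r-a}$, and their cuts sum to $\alpha(x')\otimes\alpha(x'')$.
\end{proof}

\subsection{The Differential}

\begin{definition}[Cobar complexes]
Let
\[
\Omega C(V)=\bigoplus_{0=U_0<U_1<\dots<U_m=V} C(U_1/U_0)\otimes\dots\otimes C(U_m/U_{m-1}),
\]
summed over flags of \emph{symplectic} subspaces. A tensor with $m$ factors and total length $L$ is given \emph{degree} $L-m-n$. Write $\del$ for the tensor product differential, with Koszul signs computed from lengths. On the summand shown, put
\[
\delta=\sum_{j=1}^m(-1)^j\sum_{\substack{U_{j-1}<U<U_j\\ U\text{ symplectic}}}1^{\otimes(j-1)}\otimes\Delta_{U/U_{j-1}}\otimes1^{\otimes(m-j)}.
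\]
The differential of $\Omega C(V)$ is the $\Sp(V)$-equivariant map
\[
\del^\w=\del+(-1)^{L+m+1}\delta.
\]
\end{definition}

\begin{lemma}\label{lem:cobar}
We have $(\del^\w)^2=0$. Applying $\alpha$ to every factor gives an equivariant quasi-isomorphism $\Omega S(V)\to\Omega F(V)$.
\end{lemma}

\begin{proof}
In $\delta^2$, each pair of new subspaces $U<U'$ is inserted in two orders. These give the same map, by Lemma \ref{lem:cut}(2) if both cut the same factor, and trivially otherwise. Their signs are opposite, because inserting $U$ first raises by one the index of the factor cut by $U'$. So $\delta^2=0$. By Lemma \ref{lem:cut}(1), $\del$ commutes with $\delta$. Since $\del$ changes the parity of $L+m$, the cross terms in $(\del^\w)^2$ cancel.

By Lemma \ref{lem:cut}(3), $\alpha$ induces a chain map $\Omega S(V)\to\Omega F(V)$. It respects the finite filtrations by the subcomplexes of tensors with at least $m$ factors. On the successive quotients the differential is $\del$, and the map is a direct sum of maps $\alpha^{\otimes m}$. These are quasi-isomorphisms by Theorem \ref{thm:LS} and the K\"unneth theorem, as all the chain groups are free abelian.
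\end{proof}

\begin{lemma}\label{lem:formula}
The degree $d$ part of $\Omega S(V)$ is $\Sh^\w_d(V)$, and $\del^\w$ is given by the formula in Theorem \ref{thm:main}(1).
\end{lemma}

\begin{proof}
Flags of symplectic subspaces correspond to ordered orthogonal decompositions via
\[
U_j=W_1\oplus\dots\oplus W_j,\qquad W_j=U_j\cap U_{j-1}^\perp\cong U_j/U_{j-1}.
\]
An element of $\bigotimes_j\Sh_{k_j}(W_j)$ has length $2n+\sum k_j$, and hence degree $\sum k_j+n-m$. Since $x_t$ has length $d_t+1$, the terms of $\del$ are the omit-terms with the stated signs.

The symplectic subspaces $U_{j-1}<U<U_j$ are the sums $U_{j-1}\oplus X$ with $0<X<W_j$ symplectic. The quotient map $U_j/U_{j-1}\to U_j/U$ becomes the orthogonal projection $W_j\to X^\perp\cap W_j$. A split-term belonging to $X$ is zero if a selected line lies in $X$, so the only one that can contribute selects exactly the lines outside $X$. Up to sign, this is the cut along $U$.

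The cut moves the $p+1$ selected lines to the back of $x_j$. This shuffle has parity $\sgn(\sigma)+(p+1)(d_j-p)\equiv\sgn(\sigma)+(p+1)d_j$. Also $L+m\equiv\sum_t d_t$. The exponent of $-1$ in $\del^\w$ is therefore
\[
\sum_t d_t+1+j+\sgn(\sigma)+(p+1)d_j\equiv\sum_{t\neq j}d_t-(j-1)+pd_j+\sgn(\sigma)=\nu\pmod 2.\qedhere
\]
\end{proof}

\subsection{Marked Flags}

Given a tensor of flags in $\Omega F(V)$, take preimages in $V$, concatenate, and mark the junctions $U_1,\dots,U_{m-1}$. This identifies the basis of $\Omega F(V)$ with the set of \emph{marked flags}: flags in $V$ together with a subset of their symplectic members. The map $\del$ deletes an unmarked member, and $\delta$ marks an unmarked symplectic member.

The flags with no symplectic member span a subcomplex $A\subset\Omega F(V)$, on which $\delta=0$. It is the augmented chain complex of $\bb{D}(V)$, with $k$-simplices in degree $(k+2)-1-n=k+1-n$.

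\begin{lemma}\label{lem:marked}
The inclusion $A\subset\Omega F(V)$ is a quasi-isomorphism. Hence there are equivariant isomorphisms $\tH_d(\Omega F(V))\cong\rH_{d+n-1}(\bb{D}(V))$.
\end{lemma}

\begin{proof}
Filter $\Omega F(V)/A$ by length, which is at most $2n$. On the successive quotients only $\pm\delta$ survives, with a sign depending only on the degree. Since $\delta$ does not change the underlying flag, these quotients have one direct summand for each flag whose set $P$ of symplectic members is nonempty. This summand has a basis of all subsets $M\subset P$, and
\[
-\delta(M)=\sum_{U\in P\setminus M}(-1)^{\#\{U'\in M\,:\,U'<U\}}\,(M\cup\{U\}).
\]
This is the augmented cochain complex of the simplex with vertex set $P$, which is acyclic. So $\Omega F(V)/A$ is acyclic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\textbf{Exactness.} By Lemma \ref{lem:formula}, the complex $\Omega S(V)$ has the required terms and differential. Lemma \ref{lem:cobar}, Lemma \ref{lem:marked} and Proposition \ref{prop:degenerate} give the three equivariant isomorphisms in \eqref{eq:chain}. By Theorem \ref{thm:ST}, the homology of $\Omega S(V)$ is $\St^\w(V)$ in degree $0$ and vanishes in all other degrees.

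\medskip\noindent
\textbf{The augmentation.} We follow $x=[\ell_1,\ell_1']\otimes\dots\otimes[\ell_n,\ell_n']$ through \eqref{eq:chain}. Let $U_i$ be the sum of the first $i$ planes. The subspaces $Y_i=U_{i-1}+\ell_i$ and $Y_i'=U_{i-1}+\ell_i'$ are degenerate, with radicals $\ell_i$ and $\ell_i'$. Write a marked flag as the word of its members, underline the marked ones, and extend this notation multilinearly. With $c_i$ the formal difference $Y_i-Y_i'$, put
\[
z_k=c_1\,\underline{U_1}\;c_2\,\underline{U_2}\cdots c_k\,\underline{U_k}\;c_{k+1}\,c_{k+2}\cdots c_n,\qquad 0\leq k\leq n-1.
\]
The image of $x$ in $\Omega F(V)$ is $z_{n-1}$. For $k\geq1$, let $y_k$ be $z_k$ with the mark on $U_k$ removed. In $\del^\w y_k$, the terms deleting $Y_i$ cancel those deleting $Y_i'$. The remaining terms mark or delete $U_k$, so
\[
\del^\w y_k=(-1)^{n+k}z_k-z_{k-1}.
\]
Thus $z_{n-1}$ is homologous to $\pm z_0$. The chain $z_0=c_1\cdots c_n\in A$ is the fundamental cycle of the sphere $\{Y_1,Y_1'\}*\dots*\{Y_n,Y_n'\}\subset\bb{D}(V)$. The map $\rho$ sends each face of this sphere to the span of the corresponding lines $\ell_i$ or $\ell_i'$. So $x$ maps to its symplectic apartment class, up to a sign depending only on $n$. Multiplying the augmentation by this sign gives (2).

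\medskip\noindent
\textbf{Projectivity.} Let $G=\Sp_{2n}(R)$, with $R^\times$ finite. The group $\Sh^\w_d(V)$ has a basis of tensors of Sharblies, which $G$ permutes up to sign. Hence $\Sh^\w_d(V)\otimes\Q$ is a direct sum of modules $\Q[G]\otimes_{\Q[H]}\Q x$, where $x$ is a basis element and $H$ is the stabilizer of $\{\pm x\}$.

The group $H$ permutes the finitely many lines occurring in $x$. An element that preserves each such line $\ell$ acts on $\ell\cap R^{2n}\cong R$ by a unit. These units determine the element, because the lines span $V$. So $H$ is finite. By Maschke's theorem $\Q x$ is a direct summand of $\Q[H]$, and therefore $\Q[G]\otimes_{\Q[H]}\Q x$ is a direct summand of $\Q[G]$. This proves (3).
\end{proof}

\section{Recovering the finite resolution}\label{sec:finite}

We finish by deducing the exact sequence from which the proof in \cite{Pal} starts. Write $g(W)$ for the genus of a symplectic subspace $W\subset V$, and set $\St^\w(0)=\Z$.

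\begin{corollary}[Pal, {\cite[Proposition 1.7]{Pal}}]
Let $M_a=\bigoplus_{g(W)=a}\St(W)\otimes\St^\w(W^\perp)$. There is an exact sequence of $\Z[\Sp(V)]$-modules
\[
0\to M_n\to M_{n-1}\to\dots\to M_1\to\St^\w(V)\to0.
\]
\end{corollary}

\begin{proof}
Filter $\Omega S(V)$ by the subcomplexes on which $g(W_1)\leq a$. Passing to the successive quotients removes exactly the terms of $\del^\w$ that cut the first factor. The $a$-th quotient is thus the sum of tensor product complexes
\[
\bigoplus_{g(W)=a}\Sh_\bullet(W)\otimes\Omega S(W^\perp),
\]
shifted up by $a-1$, where $\Omega S(0)$ means $\Z$ in degree $0$. Steinberg modules are free abelian, being groups of top-dimensional cycles. By Theorems \ref{thm:LS} and \ref{thm:main} and the K\"unneth theorem, the homology of this quotient is $M_a$, concentrated in degree $a-1$. The first page of the spectral sequence of the filtration is therefore a single complex $M_n\to\dots\to M_1$, which computes $\tH_\bullet(\Omega S(V))$. Theorem \ref{thm:main} gives the result.
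\end{proof}

\end{document}
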